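\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\ga}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\bX}{\partial X}
\newcommand{\bY}{\partial Y}
\newcommand{\sm}{\smallsetminus}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{The Herglotz theorem for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Herglotz theorem parametrizes the harmonic functions of the Hardy class by measures on the boundary. We prove such a theorem for harmonic maps with values in a pinched Hadamard manifold or in a non-positively curved symmetric space, and we determine exactly which boundary measures occur. We also classify the harmonic extensions of a quasi-symmetric map in the corresponding Hardy class: they are parametrized by the atomic measures.
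\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\begin{quotation}
This paper describes unbounded harmonic maps in terms of measures on the boundary.
\end{quotation}

\subsection{The Herglotz theorem}

\begin{quotation}
Our model is a classical statement about harmonic functions.
\end{quotation}

Let $B$ be the unit ball of $\R^k$, let $\si$ be the uniform probability measure on $\partial B$, and write $P\mu$ for the Poisson integral of a measure $\mu$.

\begin{Fact}[Herglotz, Riesz, Fatou]\label{herglotz}
$a)$ The map $\mu\mapsto h=P\mu$ is a bijection from the finite signed measures on $\partial B$ to the harmonic functions $h$ such that $|h|$ has a harmonic majorant.\\
$b)$ Write $\mu=\ph\si+\eta\nu$, with $\nu\geq0$ singular and $\eta=\pm1$. Then, non-tangentially, $h$ tends to $\ph$ at $\si$-almost every point, and $h/P\nu$ tends to $\eta$ at $\nu$-almost every point.
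\end{Fact}

The bounded functions correspond to $\nu=0$ and $\ph\in L^\infty$. This case is the Fatou theorem, which Benoist and Hulin have extended to harmonic maps in \cite{BH2}. We will extend the whole of Fact \ref{herglotz}. The sign $\eta$ becomes a point at infinity of the target. A new phenomenon then appears: $\eta$ cannot be an arbitrary measurable map.

\subsection{Main results}

\begin{quotation}
The terms used in the next two theorems are defined in Section \ref{secdef}.
\end{quotation}

Fix a point $y_0$ in the target $Y$ and set $|y|:=d(y_0,y)$. The {\it Hardy space} $H^1(X,Y)$ is the set of harmonic maps $h:X\to Y$ such that $|h|$ has a harmonic majorant.

\begin{Thm}\label{main}
Let $X$ be a Riemannian manifold that has a Green function. Let $Y$ be a pinched Hadamard manifold or a simply connected symmetric space of non-positive curvature.\\
$a)$ Let $h\in H^1(X,Y)$, let $P\mu$ be the least harmonic majorant of $|h|$, and let $\nu$ be the singular part of $\mu$. At $\si$-almost every $\xi\in\bX$, the map $h$ has a fine limit $\ph(\xi)\in Y$. At $\nu$-almost every $\xi$, it has a fine limit $\eta(\xi)\in\bY$, and $|h|/P\nu$ has fine limit $1$.\\
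$b)$ The boundary transform $\beta:h\mapsto(\ph,\nu,\eta)$ is an isometric bijection from $H^1(X,Y)$ onto the set of coherent boundary data.
\end{Thm}

Here $\bX$ is the minimal Martin boundary, and nothing is assumed on the geometry of $X$. When $X$ is Gromov hyperbolic with bounded geometry and spectral gap, as in \cite{BH2}, $\bX$ is the Gromov boundary and the limits are also non-tangential.

Coherence is a condition of linear potential theory. It always holds when $Y$ is Euclidean, or when $\eta$ takes countably many values. In negative curvature it is a strong constraint. For instance, let $X=B$ and $Y=\mathbb H^m$. If $\nu$ is carried by a set of dimension less than $k-1$, then $\eta_*\nu$ must be carried by a set of dimension zero (Proposition \ref{dimzero}).

Our second theorem is a Herglotz theorem in which the constant map $y_0$ is replaced by a harmonic quasi-isometric map.

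\begin{Thm}\label{second}
Let $X$ and $Y$ be pinched Hadamard manifolds, and let $h_0:X\to Y$ be a harmonic quasi-isometric embedding with boundary map $f:\bX\to\bY$. Let $\mathcal E(f)$ be the set of all harmonic maps $h:X\to Y$ that extend $f$ continuously.\\
$a)$ If $h\in\mathcal E(f)$ satisfies $d(h(x),h_0(x))=O(G(o,x)^{-\alpha})$ at infinity for some $\alpha<1$, then $h=h_0$.\\
$b)$ The maps $h\in\mathcal E(f)$ for which $d(h,h_0)$ has a harmonic majorant are in bijection with the finite atomic measures $m\geq 0$ on $\bX$. The measure $m$ is the one for which $Pm$ is the least harmonic majorant of $d(h,h_0)$.
\end{Thm}

For $X=\mathbb H^k$, part $a)$ allows the growth $e^{s\,d(o,x)}$ for any $s<k-1$. By part $b)$, the statement $a)$ is false for $\alpha=1$, whatever $X$, $Y$ and $f$ are.

\subsection{Main definitions}\label{secdef}

The manifold $X$ is connected, without boundary, of dimension at least $2$, and need not be complete. We denote by $G$ its Green function and we fix $o\in X$. The {\it minimal Martin boundary} $\bX$ indexes the minimal positive harmonic functions $P_\xi$ with $P_\xi(o)=1$. For a finite measure $\mu$ on $\bX$ we set $P\mu:=\int P_\xi\dd\mu(\xi)$. Every non-negative harmonic function is equal to $P\mu$ for a unique $\mu\geq0$. The {\it harmonic measure} $\si$ is defined by $P\si=1$. The word ``singular'' refers to $\si$.

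\begin{Def}
A {\it potential} is a non-negative superharmonic function with no positive harmonic minorant. A set $E\subset X$ is {\it thin} at $\xi\in\bX$ if some potential is at least $P_\xi$ on $E$. It is {\it $\nu$-thin} if it is thin at $\nu$-almost every point. A {\it fine limit} at $\xi$ is a limit along the filter of the complements of the sets that are thin at $\xi$. We say that $\xi$ is {\it attached} to an open set $U$ if $X\sm U$ is thin at $\xi$.
\end{Def}

A Hadamard manifold $Y$ is {\it pinched} if it has dimension at least $2$ and its sectional curvature lies between two negative constants. We write $\bY$ for the visual boundary of a Hadamard manifold, and $c_\eta$ for the unit speed ray from $y_0$ to $\eta\in\bY$. For $y\neq y_0$, we denote by $\pi_t(y)$ the point at time $t$ on the ray from $y_0$ through $y$. For $a,a'\geq0$ we set
$$|a\eta-a'\eta'|:=\lim_{t\to\infty}\tfrac1t\,d(c_\eta(at),c_{\eta'}(a't)).$$
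This is the distance of the Euclidean cone over the Tits boundary. By convexity, the quotient on the right is non-decreasing in $t$.

\begin{Def}
A {\it boundary datum} is a triple $(\ph,\nu,\eta)$. Here $\ph:\bX\to Y$ is measurable, defined $\si$-almost everywhere, with $\int|\ph|\dd\si<\infty$; the measure $\nu\geq0$ is finite and singular; and $\eta:\bX\to\bY$ is measurable and defined $\nu$-almost everywhere. The distance between two data is
\begin{equation}\label{dist}
\int d(\ph,\ph')\dd\si+\int|a\eta-a'\eta'|\dd\nu_0,
\end{equation}
where $\nu_0=\nu+\nu'$, $\nu=a\nu_0$ and $\nu'=a'\nu_0$. The distance between $h$ and $h'$ in $H^1(X,Y)$ is the value at $o$ of the least harmonic majorant of $d(h,h')$.
\end{Def}

\begin{Def}\label{coherent}
Set $v:=P\nu$. The datum $(\ph,\nu,\eta)$ is {\it coherent} if, for every $\eps>0$, there are a closed $\nu$-thin set $E\subset X$ and a $\nu$-conull set $A\subset\bX$ with the following property. For all $t>0$ and all $\xi,\xi'\in A$ attached to the same connected component of $\{v>t\}\sm E$,
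$$d\big(c_{\eta(\xi)}(t),c_{\eta(\xi')}(t)\big)\leq\eps t.$$
\end{Def}

This property is preserved when $E$ is enlarged, and it holds when $\nu=0$. For $Y=\mathbb H^m$, it says that $\eta$ oscillates by at most about $e^{-(1-\eps/2)t}$ on the points attached to one component.

\subsection{Previous results}

When $Y=\R$, Theorem \ref{main} combines the Martin representation with the Fatou--Na\"{\i}m--Doob theorem.

For bounded harmonic maps, non-tangential limits were obtained by Aviles, Choi and Micallef \cite{ACM}. The bijection with $L^\infty(\bX,Y)$ is the theorem of Benoist and Hulin \cite{BH2}. They allow any proper CAT(0) target, so that Theorem \ref{main} deals with more sources and more maps, but fewer targets. A probabilistic approach to bounded maps is due to Kendall \cite{Ke}; see also Sturm \cite{St} for martingales in CAT(0) spaces. Singular measures do not appear in these works.

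Harmonic maps that blow up along finitely many submanifolds, in one prescribed direction for each, were constructed by Weinstein \cite{We} for pinched targets. They describe black holes in general relativity; see \cite{KWY} for a target of higher rank. For semilinear scalar equations it is well known that some measures are not admissible as data, see \cite{BMP}. The obstruction found here is of another kind, since every singular measure $\nu$ occurs.

By \cite{BH1}, which generalizes Markovic's solution \cite{Ma} of the Schoen conjecture, every quasi-isometric embedding between pinched Hadamard manifolds is at bounded distance from exactly one harmonic map $h_0$. Earlier uniqueness theorems are in \cite{LT2} and \cite{LW}. It has been known since the examples of Li and Tam \cite{LT1}, extended to higher dimension in \cite{Ec}, that $\mathcal E(f)$ may contain other maps. On the upper half-plane, for instance, the harmonic maps $(x,y)\mapsto(x,\sinh(ty)/t)$ all extend the identity. In Theorem \ref{second} they correspond to a single atom at $\infty$. That theorem says that such examples exist at every boundary point for every $f$, that they can be superposed, and that the Hardy class contains nothing else. We do not classify the elements of $\mathcal E(f)$ outside this class.

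\subsection{Strategy of proof}

Theorem \ref{main} follows from three propositions, in which $X$ and $Y$ are as in that theorem. The first one gives both the existence of $\eta$ and its coherence.

\begin{Prop}[Separation of the directions]\label{separation}
Let $h\in H^1(X,Y)$ have singular measure $\nu\neq0$, and let $v=P\nu$. For every $\eps>0$ there is a closed $\nu$-thin set $E$, containing $h^{-1}(y_0)$, such that
$${\rm diam}\,\pi_t(h(U))\leq\eps t$$
for all $t>0$ and all components $U$ of $\{v>t\}\sm E$.
\end{Prop}

To prove it, we cut $Y$ at every scale along randomly placed walls, and we show that the preimage of all these walls is thin.

\begin{Prop}[Isometry]\label{isometry}
The boundary transform $\beta$ preserves distances.
\end{Prop}

Here we compare $h$ with the ray $c_\eta$ along a Brownian path, at times when $v$ is smaller than all its future values. The idea of using such times comes from Karlsson and Margulis \cite{KM}.

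\begin{Prop}[Density]\label{density}
Every coherent datum is a limit of data of the form $\beta h$.
\end{Prop}

For this we map the tree of components of Definition \ref{coherent} into $Y$ along almost geodesic curves. This yields an approximate solution.

\subsection{Overview}

Chapter \ref{chprelim} lists the classical facts that we need. In Chapter \ref{chboundary} we prove Propositions \ref{separation} and \ref{isometry}. In Chapter \ref{chpoisson} we prove Proposition \ref{density}, conclude the proof of Theorem \ref{main} and give examples. Chapter \ref{chqs} contains the proof of Theorem \ref{second}.

\section{Harmonic functions and harmonic maps}\label{chprelim}

\begin{quotation}
Nothing in this chapter is new. References for the potential theory are \cite{An}, \cite{Br} and \cite{Do}.
\end{quotation}

We fix an exhaustion of $X$ by smooth relatively compact domains $\Om_n$ containing $o$, and we let $\si_n$ be the harmonic measure of $\Om_n$ at $o$.

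\subsection{Traces and thin sets}

\begin{Fact}[Riesz, Fatou, Na\"{\i}m, Doob]\label{FND}
$a)$ Let $u$ be a continuous subharmonic function such that $|u|$ has a harmonic majorant. Then $u=P\mu-G(\Delta u)$, where $P\mu$ is the least harmonic majorant of $u$ and $G(\Delta u)$ is a potential. The integrals $\int u\dd\si_n$ increase to $\mu(\bX)$.\\
$b)$ Let $\mu$ and $\nu\geq0$ be finite measures on $\bX$ and let $q$ be a potential. At $\nu$-almost every point, $q/P\nu$ has fine limit $0$, and $P\mu/P\nu$ has fine limit ${\rm d}\mu/{\rm d}\nu$, the density of the part of $\mu$ that is absolutely continuous with respect to $\nu$.
\end{Fact}

We call $\mu$ the {\it trace} of $u$. It is additive and non-decreasing in $u$. If $\nu$ is singular, then $P\nu$ has fine limit $\infty$ at $\nu$-almost every point, and $0$ at $\si$-almost every point.

Let $\Q^\xi_x$ be the law of the Brownian path $(Z_s)$ started at $x$ and conditioned by $P_\xi$. The law of the path conditioned by $v=P\nu$ is
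\begin{equation}\label{mixture}
\Q^v_x=\frac1{v(x)}\int\Q^\xi_x\,P_\xi(x)\dd\nu(\xi).
\end{equation}
``Eventually'' will mean ``at all times close enough to the lifetime''. The {\it reduced function} $R^E_v$ is the infimum of the non-negative superharmonic functions that are at least $v$ on $E$. When $E$ is closed, it is harmonic outside $E$.

\begin{Fact}[Na\"{\i}m, Doob]\label{doob}
Let $E\subset X$ be closed.\\
$a)$ The $\Q^\xi_x$-probability that the path eventually avoids $E$ is $1$ if $E$ is thin at $\xi$, and $0$ otherwise. In the first case, $\xi$ is attached to exactly one component of $X\sm E$.\\
$b)$ If $E$ is $\nu$-thin, then some potential is at least $v$ on $E$.\\
$c)$ Let $S\geq0$ be superharmonic on a domain $\Om\ni x$, with $S\geq v$ on $E\cap\Om$. The $\Q^v_x$-probability of meeting $E$ before leaving $\Om$ is at most $S(x)/v(x)$.
\end{Fact}

In particular, a fine limit of a continuous map is also its limit along $\Q^\xi_o$-almost every path, and it depends measurably on $\xi$.

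\subsection{Harmonic maps}

\begin{Fact}\label{maps}
Let $Y$ be a Hadamard manifold and let $h$ be a harmonic map from an open subset of $X$ to $Y$.\\
$a)$ If $\psi$ is convex on $Y$, then $\psi\circ h$ is subharmonic. If $\psi$ is $C^2$, then $\Delta(\psi\circ h)={\rm tr}\,\nabla^2\psi(dh,dh)$.\\
$b)$ {\rm\cite{SY}} If $F$ is a smooth map with tension field $\tau(F)$, then $\Delta\, d(h,F)\geq-|\tau(F)|$ in the weak sense.\\
$c)$ {\rm\cite{Ha}, \cite[Section 4.2]{BH2}} Every continuous map $\partial\Om_n\to Y$ has a harmonic extension to $\Om_n$.\\
$d)$ {\rm\cite{Ch}} A locally bounded sequence of harmonic maps has a subsequence that converges locally uniformly to a harmonic map. If $X$ has bounded geometry and $h$ is defined on $X$, then $|dh(x)|\leq C\,{\rm diam}\,h(B(x,1))$.
\end{Fact}

The space $H^1(X,Y)$ is complete. Indeed, by the Harnack inequality a Cauchy sequence converges locally uniformly, and the distance $\sup_n\int d(h,h')\dd\si_n$ is lower semicontinuous for this convergence.

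\subsection{Non-tangential limits}

In this section $X$ is Gromov hyperbolic with bounded geometry and spectral gap, for instance a pinched Hadamard manifold. A {\it cone} at $\xi$ is the set of points within a given distance of a geodesic ray ending at $\xi$. A {\it non-tangential limit} is a limit along every cone.

\begin{Fact}[Ancona \cite{An}]\label{NT}
The set $\bX$ is the Gromov boundary of $X$. If a function has a fine limit at $\xi$, and if its gradient is bounded near infinity in each cone at $\xi$, then this limit is non-tangential.
\end{Fact}

\begin{Lem}\label{lemNT}
Let $v$, $v'$ be positive harmonic functions, and let $u$ be a locally Lipschitz function with $|u|+|\nabla u|\leq Cv'$. If $u/v$ and $v'/v$ have finite fine limits at $\xi$, then both limits are non-tangential.
\end{Lem}

\begin{proof}
By the Harnack inequality, $\log v$ and $\log v'$ are Lipschitz. So Fact \ref{NT} applies to $v'/(v+v')$. It follows that $v'/v$ is bounded on cones, and then Fact \ref{NT} applies to $u/v$.
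\end{proof}

\section{The boundary transform}\label{chboundary}

\begin{quotation}
We now associate a coherent datum to each map of the Hardy space, and we compute the distance between two such data.
\end{quotation}

\subsection{Contracting projections}

If $Y$ is a symmetric space, let $K$ be the stabilizer of $y_0$ in the connected group generated by the transvections. Let $\ga$ be a Cartan subspace and $\ga^+$ a closed Weyl chamber, both including the Euclidean factor. Every point can be written $y=k\exp(H)y_0$ with $k\in K$ and a unique $H=:\kappa(y)$ in $\ga^+$. If $Y$ is pinched, we set $\ga=\R$, $\ga^+=[0,\infty)$ and $\kappa(y)=|y|$.

In both cases $\kappa$ is $1$-Lipschitz and $\|\kappa(y)\|=|y|$. Let $\Sigma$ be the set of unit vectors of $\ga^+$. For $\theta\in\Sigma$ the function $\langle\kappa,\theta\rangle$ is convex on $Y$. Indeed, in the symmetric case, Kostant's convexity theorem \cite{Ko} shows that it is the maximum of the Busemann functions, normalized at $y_0$, of the directions in the $K$-orbit of $-\theta$. We set
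$$Y(\theta,\delta):=\{y\neq y_0\mid\|\kappa(y)/|y|-\theta\|<\delta\}.$$

\begin{Lem}\label{contraction}
Let $\theta\in\Sigma$ and $0<\la<1$. There are $0<\delta<1-\la$, $c>0$, and a continuous map $\zeta:Y(\theta,\delta)\to\bY$, constant on the rays from $y_0$, such that:\\
$a)$ $d(\pi_t(y),c_{\zeta(y)}(t))\leq\delta t$ for all $t>0$;\\
$b)$ for $0\leq s\leq\la r$, the map $y\mapsto c_{\zeta(y)}(s)$ is locally $e^{-cr}$-Lipschitz on $Y(\theta,\delta)\cap\{|y|>r\}$.
\end{Lem}

\begin{proof}
We use that $\sinh s/\sinh t\leq e^{s-t}$ for $s\leq t$. If $Y$ is pinched, with curvature at most $-a^2$, let $\zeta(y)$ be the endpoint of the ray through $y$. By the Rauch theorem, the differential of $\pi_s$ at $y$ has norm at most $\sinh(as)/\sinh(a|y|)$.

If $Y$ is symmetric, choose $\delta$ so small that $\alpha(\kappa(y))\geq\sqrt\la\,|y|\,\alpha(\theta)$ on $Y(\theta,\delta)$ for all positive roots $\alpha$. For $y=k\exp(H)y_0$ in this set, define $c_{\zeta(y)}(s):=k\exp(s\theta)y_0$. A root that vanishes on $H$ vanishes on $\theta$, so the centralizer of $H$ in $K$ fixes $\theta$. Hence $\zeta$ is well defined and continuous, and $a)$ holds in the flat $k\exp(\ga)y_0$.

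The metric of $Y$ pulls back on $K\times\ga$ to $\|{\rm d}H\|^2+\sum_{\alpha>0}\sinh^2\alpha(H)\,\|\omega_\alpha\|^2$, where the $\omega_\alpha$ are the root components of $k^{-1}{\rm d}k$. At a regular point, the differential of our map therefore has norm at most
$$\max_{\alpha(\theta)>0}\ \frac{\sinh(s\,\alpha(\theta))}{\sinh\alpha(H)}\;\leq\;\max_{\alpha(\theta)>0}e^{-(\sqrt\la-\la)\,r\,\alpha(\theta)},$$
and it is zero if there is no such root. The other points form finitely many submanifolds of codimension at least $2$, so $b)$ follows by continuity.
\end{proof}

\subsection{Random walls}\label{secwalls}

In this section we fix $\frac12<\la<1$ and $\theta\in\Sigma$, with $\delta$, $c$, $\zeta$ as above. Set $M:=8/\delta^2$ and
$$\chi_\theta(H):=\|H\|-M\big(\|H\|-\langle H,\theta\rangle\big),\qquad\chi:=\chi_\theta\circ\kappa.$$
The function $\chi$ is Lipschitz and $\chi(y)\leq|y|$. Moreover $\chi+M|\cdot|$ is convex, and $\{\chi>0\}=Y(\theta,\delta/2)$. We set
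$$t_j:=\la^{-j},\qquad p_j(y):=c_{\zeta(y)}(t_{j-2}).$$
Let $\mathcal N$ be a maximal $1$-separated subset of $Y$. For $1\leq\rho\leq2$, let $W_\rho$ be the union of the spheres of radius $\rho$ centered on $\mathcal N$. A connected set that misses $W_\rho$ has diameter at most $4$.

\begin{Lem}\label{bump}
There are $j_0$ and $C$ such that, for all $i\geq j\geq j_0$, there are smooth functions $\psi_\rho:\{\chi>t_i-1\}\to[0,1]$, continuous in $\rho$, with
$$\psi_\rho(y)\geq\tfrac12\ \mbox{ if }p_j(y)\in W_\rho,\qquad\int_1^2\psi_\rho(y)\dd\rho\leq Ci^{-2},$$
$$|\nabla\psi_\rho(y)|+|\nabla^2\psi_\rho(y)|\leq Ci^2e^{-c|y|}.$$
\end{Lem}

\begin{proof}
Let $\psi^0_\rho(y):=\big(1-i^2\min_{z\in\mathcal N}|d(p_j(y),z)-\rho|\big)_+$. Since $Y$ has bounded curvature, a ball of radius $3$ contains a bounded number of points of $\mathcal N$. Hence $\int\psi^0_\rho(y)\dd\rho\leq Ci^{-2}$.

Let $\chi(y)>t_i-1$. If $j_0$ is large, then $B(y,2)\subset Y(\theta,\delta)$ and $t_{j-2}\leq\la(|y|-2)$. By Lemma \ref{contraction}, the oscillation of $\psi^0_\rho$ on this ball is at most $Ci^2e^{-c|y|}$, which is less than $\frac12$ if $j_0$ is large.

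We smooth as in \cite{AS}. Let $J(y,z)$ be a fixed bump function of $d(y,z)^2$, supported in $d\leq1$ and divided by its integral in $z$. Set $\psi_\rho(y):=\int J(y,z)\psi^0_\rho(z)\dd z$. The first two derivatives of $J$ in $y$ are uniformly bounded and have integral zero in $z$. The three properties follow.
\end{proof}

Let now $h$, $\nu$, $v$ be as in Proposition \ref{separation}. For $i\geq j\geq j_0$ we introduce the closed sets
$$E_{j,i}(\rho):=\{x\in X\mid\chi(h(x))\geq\max(t_{i+1},v(x)/2)\ \mbox{ and }\ p_j(h(x))\in W_\rho\}.$$

\begin{Lem}\label{hitting}
One has $\int_1^2\Q^v_o\big(Z\mbox{ meets }E_{j,i}(\rho)\big)\dd\rho\leq Ci^{-2}$, with $C$ independent of $i$ and $j$.
\end{Lem}

\begin{proof}
The functions $u:=|h|$ and $\tilde u:=(1+u^2)^{1/2}$ are subharmonic and have harmonic majorants. Thus $G(\Delta u)(o)$ and $G(\Delta\tilde u)(o)$ are finite. The Hessian of $(1+|y|^2)^{1/2}$ is at least $(1+|y|^2)^{-3/2}$, so that
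\begin{equation}\label{energy}
\Delta\tilde u\geq\tilde u^{-3}|dh|^2.
\end{equation}

Let $w:=(\chi\circ h-t_i)_+$ and $\Psi:=\psi_\rho\circ h$, the latter being extended by $0$. The function $w+Mu$ is the maximum of two subharmonic functions, so $\Delta w\geq-M\Delta u$. Also $w\leq u$ and $|\nabla w|\leq C|dh|$. On the open set $\{\chi\circ h>t_i-1\}$ we get, in the sense of measures,
\begin{align*}
\Delta(w\Psi)&=\Psi\Delta w+2\langle\nabla w,\nabla\Psi\rangle+w\Delta\Psi\\
&\geq-M\Psi\Delta u-Ci^2(1+u)e^{-cu}|dh|^2.
\end{align*}
On this set $u>t_i-1$, and $t_i$ grows exponentially, so $i^2(1+u)e^{-cu}\leq Ci^{-2}\tilde u^{-3}$. On the open set $\{\chi\circ h<t_i\}$, the function $w\Psi$ is zero. By \eqref{energy} we obtain, on all of $X$,
$$\Delta(w\Psi)\geq-\mu_\rho,\qquad\mbox{where }\ \mu_\rho:=M\Psi\Delta u+Ci^{-2}\Delta\tilde u.$$

Let $S$ be the sum of $G\mu_\rho$ and of the harmonic function on $\Om_n$ with boundary values $w\Psi$. It is superharmonic, and $S\geq w\Psi$ on $\Om_n$ by the maximum principle. On $E_{j,i}(\rho)$ one has $w\geq(1-\la)\,\chi\circ h$, hence $w\Psi\geq(1-\la)v/4$. By Fact \ref{doob}.$c$, the probability of meeting $E_{j,i}(\rho)$ before leaving $\Om_n$ is at most a constant times
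$$S(o)\leq\int\Psi u\dd\si_n+M\,G(\Psi\Delta u)(o)+Ci^{-2}G(\Delta\tilde u)(o).$$
By Lemma \ref{bump}, the integral in $\rho$ of the right-hand side is at most $Ci^{-2}$, uniformly in $n$. We conclude by letting $n\to\infty$.
\end{proof}

\begin{Lem}\label{walls}
One can choose radii $\rho_j$ such that $E_\theta:=\bigcup_{j\geq j_0}E_{j,j}(\rho_j)$ is closed and $\nu$-thin.
\end{Lem}

\begin{proof}
The set $E_{j,j}(\rho)\sm E_{j,i}(\rho)$ lies in $\{v\leq2t_{i+1}\}$, which the path eventually avoids. Letting $i\to\infty$ in Lemma \ref{hitting}, we see that $E_{j,j}(\rho)$ is $\nu$-thin for almost every $\rho$. Among these values, choose $\rho_j$ such that the probability of meeting $E_{j,j}(\rho_j)$ is at most $2Cj^{-2}$. By the Borel--Cantelli lemma, almost every path meets only finitely many of these sets, and so it eventually avoids their union. The union is locally finite, hence closed.
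\end{proof}

\subsection{Construction of the boundary data}

\begin{proof}[Proof of Proposition \ref{separation}]
Choose $\frac12<\la<1$ with $24(1-\la)\leq\eps$. Since $\chi_\theta(\theta)=1$, there is a finite set $\Theta\subset\Sigma$ such that the open subsets $\{\chi_\theta>\la\}$ of $\ga$, for $\theta\in\Theta$, cover $\Sigma$.

The functions $\langle\kappa\circ h,\theta\rangle$, for $\theta\in\Sigma$, are subharmonic and dominated by $|h|$. By Fact \ref{FND}, the map $(\kappa\circ h)/v$ has a fine limit $\nu$-almost everywhere. This limit lies in $\Sigma$, because $|h|/v$ tends to $1$. Cut $\ga$ into cubes so small that each cube meeting $\Sigma$ lies in one of the sets of our cover. Translate this grid so that the limit is almost surely interior to a cube. Let $E_0$ be the set of points where $(\kappa\circ h)/v$ is not interior to a cube meeting $\Sigma$. It is closed and $\nu$-thin. On each component of $X\sm E_0$ one has, for some $\theta\in\Theta$,
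\begin{equation}\label{type}
\chi_\theta\circ\kappa\circ h>\la v.
\end{equation}

For a large $T$, set $E:=E_0\cup\{v\leq T\}\cup\bigcup_{\theta\in\Theta}E_\theta$. The components of $\{v>t\}\sm E$ do not depend on $t\leq T$, so by convexity we may assume $t\geq T$. Let $U$ be one of them. Take $\theta$ as in \eqref{type}, and $j\geq j_0$ with $t_{j+1}\leq\la t<t_{j+2}$. On $U$ one has $\chi\circ h>\max(t_{j+1},v/2)$. Since $U$ misses $E_\theta$, the connected set $p_j(h(U))$ misses $W_{\rho_j}$, and so it has diameter at most $4$. As $\la^5t\leq t_{j-2}\leq t$, Lemma \ref{contraction}.$a$ gives $d(\pi_t\circ h,p_j\circ h)\leq6(1-\la)t$ on $U$. Therefore
$${\rm diam}\,\pi_t(h(U))\leq12(1-\la)t+4\leq\eps t$$
if $T$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.$a$]
We get $\ph$ as in \cite{BH2}. At $\si$-almost every point, the subharmonic functions $d(y,h)$, for $y$ in a countable dense set, all have finite fine limits. Since $Y$ is proper, $h$ has a fine limit $\ph$ there. The trace of $|h|$ is $|\ph|\si+\nu$. Hence $|\ph|$ is integrable, and $|h|/v$ tends to $1$ at $\nu$-almost every point.

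Let $E$ be given by Proposition \ref{separation}. Almost every $\xi$ is attached to a component of $\{v>1\}\sm E$, on which $\pi_1\circ h$ oscillates by at most $\eps$. As $\eps$ is arbitrary, $\pi_1\circ h$ has a fine limit at $\nu$-almost every $\xi$. Since $|h|$ tends to infinity, $h$ has a fine limit $\eta(\xi)\in\bY$.
\end{proof}

If $\xi$ is attached to a component $U$ of $\{v>t\}\sm E$, then $c_{\eta(\xi)}(t)$ is in the closure of $\pi_t(h(U))$. Hence {\it the datum $\beta h$ is coherent}.

When $X$ is as in Fact \ref{NT}, all these limits are non-tangential. Indeed $|dh|\leq Cv'$ with $v':=1+P\mu$, by Fact \ref{maps}.$d$. So Lemma \ref{lemNT} applies to $d(y,h)/1$ and to $|h|/v$. Then Fact \ref{NT} applies to $\pi_1\circ h$, whose differential is bounded by $|dh|/|h|$ where $|h|\geq1$.

\subsection{The boundary transform is an isometry}

\begin{proof}[Proof of Proposition \ref{isometry}]
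Let $\beta h=(\ph,\nu,\eta)$ and $\beta h'=(\ph',\nu',\eta')$. We use the notation of \eqref{dist}, and we set $v=P\nu$ and $v_0=P\nu_0$. The distance between $h$ and $h'$ is the mass of the trace of $d(h,h')$. By Fact \ref{FND}, the absolutely continuous part of this trace is $d(\ph,\ph')\si$. Its singular part is at most $\nu_0$, and has density the fine limit of $d(h,h')/v_0$. We must show that this limit is $|a\eta-a'\eta'|$.

Take a $\nu_0$-typical point $\xi$ and a $\Q^\xi_o$-typical path. Along it, $v_0$ tends to infinity, while $|h|/v_0$ and $v/v_0$ tend to $a=a(\xi)$. Let $x_n$ be the last point of the path at which $v_0=n$. We claim that
\begin{equation}\label{tracking}
d\big(h(x_n),c_{\eta(\xi)}(an)\big)=o(n).
\end{equation}
This is clear if $a=0$. Otherwise $\xi$ is also $\nu$-typical. Let $0<\eps<a$, let $E$ be given by Proposition \ref{separation}, and set $t:=(a-\eps)n$. For $n$ large, the part of the path after $x_n$ stays in $\{v>t\}\sm E$, hence in one component of this set. Therefore $d(\pi_t(h(x_n)),c_{\eta(\xi)}(t))\leq\eps t$. The left-hand side of \eqref{tracking} is then at most $(3\eps+o(1))n$, which proves the claim.

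The same estimate holds for $h'$, at the same points $x_n$. Hence $d(h(x_n),h'(x_n))/n$ tends to $|a\eta(\xi)-a'\eta'(\xi)|$.
\end{proof}

\section{The Poisson transform}\label{chpoisson}

\begin{quotation}
We now invert $\beta$, by building a harmonic map from each coherent datum.
\end{quotation}

\subsection{Approximate solutions}

\begin{proof}[Proof of Proposition \ref{density}]
Let $(\ph,\nu,\eta)$ be coherent, $v=P\nu$, and $0<\la<1$. By approximation we may assume that $\ph$ takes finitely many values $y_l$, on sets $A_l$ that partition $\bX$. We will find $h$ with
$$\beta h=(\ph,\la^2\nu,\tilde\eta)\qquad\mbox{and}\qquad|\tilde\eta-\eta|\leq1-\la.$$
This is enough, since $\la$ can be taken close to $1$. If $\nu=0$, we skip the first three steps and set $w=0$.

\medskip
{\bf First step.} {\it We make the errors exponentially small.}

For $\theta\in\Sigma$, let $\delta_\theta$ and $\zeta_\theta$ be given by Lemma \ref{contraction}. Cover $\Sigma$ by finitely many balls $B(\theta,\delta_\theta/4)$, and choose $\eps$ less than all their radii. Let $E$ and $A$ be as in Definition \ref{coherent}. We may assume that $E$ contains $\{v\leq1\}$ and is thin at every point of $A$.

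For $\xi\in A$ attached to a given component of $X\sm E$, the points $c_{\eta(\xi)}(1)$ are $\eps$-close to each other. So they all lie in $Y(\theta,\delta_\theta/2)$ for one of our vectors $\theta$. We choose one such $\theta$ for each component, and we set $\tilde\eta(\xi):=\zeta_\theta(c_{\eta(\xi)}(1))$. Then $|\tilde\eta-\eta|\leq1-\la$ by Lemma \ref{contraction}.$a$.

Let $\xi,\xi'\in A$ be attached to the same component of $\{v>t\}\sm E$. The segment from $c_{\eta(\xi)}(t)$ to $c_{\eta(\xi')}(t)$ has length at most $\eps t$, so it lies in $Y(\theta,\delta_\theta)\cap\{|y|>\la t\}$. By Lemma \ref{contraction}.$b$, there are constants $C,c>0$ such that
\begin{equation}\label{close}
d\big(c_{\tilde\eta(\xi)}(s),c_{\tilde\eta(\xi')}(s)\big)\leq Ce^{-ct}\qquad\mbox{for }s\leq\la^2t.
\end{equation}

{\bf Second step.} {\it We replace $v$ by a function that vanishes on $E$.}

Let $q$ be a potential with $q\geq v$ on $E$. Choose a closed region $E'$ with smooth boundary that contains $E$ and lies in the open set $\{2q>v\}$. The function $w:=v-R^{E'}_v$ is continuous, non-negative, zero on $E'$ and harmonic elsewhere. Since $v-2q\leq w\leq v$, the ratio $w/v$ has fine limit $1$ at $\nu$-almost every point.

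\medskip
{\bf Third step.} {\it We attach a curve to each component of a superlevel set of $w$.}

Let $j\geq2$ be an integer and $U$ a component of $\{w>j\}$. It lies in a component of $\{v>j\}\sm E$. For $j\geq3$, let $U^-$ be the component of $\{w>j-1\}$ that contains $U$. If some $\xi\in A$ is attached to $U$, choose one and set $c_U:=c_{\tilde\eta(\xi)}$. If not, set $c_U:=c_{U^-}$, or take any ray from $y_0$ when $j=2$. Write $\ell_U(t):=c_U(\la^2(t-2))$. By \eqref{close}, for $j\geq3$,
$$d(\ell_U(t),\ell_{U^-}(t))\leq Ce^{-cj}\qquad\mbox{for }j\leq t\leq j+1.$$

We claim that there is a smooth curve $\gamma_U:[j,j+1]\to Y$, equal to $\ell_{U^-}$ on $[j,j+\frac14]$ and to $\ell_U$ on $[j+\frac34,j+1]$, whose covariant acceleration satisfies
\begin{equation}\label{accel}
\int_j^{j+1}|\gamma_U''(t)|\dd t\leq Ce^{-cj}.
\end{equation}
Indeed, follow $\ell_{U^-}$ until time $j+\frac13$, follow $\ell_U$ from time $j+\frac23$, and use a geodesic in between. The inverse of the exponential map is $1$-Lipschitz, so the two jumps of velocity are at most $Ce^{-cj}$. Rounding a corner in a normal chart, over a short time, gives a total acceleration as close as we wish to the size of the jump. This proves the claim.

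For $j=2$ we replace $\ell_{U^-}$ by the constant curve $y_0$, and we take for $\gamma_U$ a fixed reparametrization of $c_U$. We also choose smooth curves $\gamma_l:\R\to Y$, equal to $y_0$ on $(-\infty,\frac14]$ and to $y_l$ on $[\frac34,\infty)$.

\medskip
{\bf Fourth step.} {\it We define a map whose tension has a finite potential.}

Let $w_l:=2P({\bf1}_{A_l}\si)-1-v$. These functions are harmonic. The sets $\{w_l>0\}$ are pairwise disjoint and lie in $\{v<1\}$. Define $F:X\to Y$ by
$$F=\gamma_U\circ w\ \mbox{ on }U\cap\{w\leq j+1\},\qquad F=\gamma_l\circ w_l\ \mbox{ on }\{w_l>0\},$$
where $U$ runs over the components of $\{w>j\}$ for $j\geq2$, and by $F=y_0$ elsewhere. The curves match on intervals of length $\frac14$, so $F$ is smooth. The function $|F|-\la^2w$ is bounded. Since $w$ is harmonic on $U$, one has $\tau(F)=\gamma_U''(w)|\nabla w|^2$ on the first sets, and similarly on the second ones.

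Let $\Phi_U$ be the convex $C^2$ function that vanishes on $(-\infty,j]$ and has second derivative $|\gamma''_U|{\bf1}_{[j,j+1]}$. Define $\Phi_l$ from $\gamma_l$ in the same way, vanishing on $(-\infty,0]$. The locally finite sum
$$S:=\sum_U{\bf1}_U\,\Phi_U\circ w+\sum_l\Phi_l\circ w_l$$
is $C^2$ and satisfies $\Delta S=|\tau(F)|$. A point lies in at most one set $U$ of each level $j$. Hence \eqref{accel} gives $0\leq S\leq C(1+v)$. By Fact \ref{FND}.$a$, the function $p:=G(|\tau(F)|)$ is a potential, and $p\leq C(1+v)$.

\medskip
{\bf Fifth step.} {\it We correct $F$ and identify the boundary datum.}

Let $h_n$ be the harmonic map on $\Om_n$ equal to $F$ on $\partial\Om_n$. By Fact \ref{maps}.$b$ and the maximum principle, $d(h_n,F)\leq p$. A subsequence converges to a harmonic map $h$ with $d(h,F)\leq p$. In particular $|h|\leq C(1+v)$, so $h\in H^1(X,Y)$ and its singular measure is at most $C\nu$.

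At $\si$-almost every point of $A_l$, the fine limits of $p$ and $w_l$ are $0$ and $1$, so that of $h$ is $y_l$. At $\nu$-almost every point, $p/v$ tends to $0$, so $|h|/v$ tends to $\la^2$. The singular measure of $h$ is therefore $\la^2\nu$.

Finally, take a $\nu$-typical $\xi$ and a $\Q^\xi_o$-typical path, and let $x_j$ be its last point at which $w=j+\frac12$. This point lies in the component of $\{w>j\}$ to which $\xi$ is attached. By \eqref{close}, $F(x_j)$ stays at bounded distance from $c_{\tilde\eta(\xi)}(\la^2j)$. Since $p(x_j)=o(j)$, the sequence $h(x_j)$ converges to $\tilde\eta(\xi)$. The fine limit given by Theorem \ref{main}.$a$ is thus $\tilde\eta(\xi)$.
\end{proof}

\subsection{Surjectivity of the boundary transform}

\begin{proof}[Proof of Theorem \ref{main}.$b$]
The map $\beta$ is an isometric embedding of the complete space $H^1(X,Y)$ into the set of coherent data. Its image is therefore closed, and it is dense by Proposition \ref{density}.
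\end{proof}

\subsection{Concrete examples}

{\bf Data with $\nu=0$.} In this case $|h|\leq P(|\ph|\si)$. Hence the bounded maps correspond exactly to $\nu=0$ and $\ph\in L^\infty(\bX,Y)$. For our targets this is the theorem of \cite{BH2}.

\medskip\noindent
{\bf Countably many directions.} Let $(A_l)$ be a countable Borel partition of $\bX$. The open sets $O_l:=\{P({\bf1}_{A_l}\nu)>v/2\}$ are disjoint, and $\nu$-almost every point of $A_l$ is attached to $O_l$. Taking $E=X\sm\bigcup O_l$, we see that a datum is coherent as soon as, for every $\eps$, there is such a partition with $|\eta(\xi)-\eta(\xi')|\leq\eps$ on each piece. This is the case if $\eta$ takes countably many values, or if $Y$ is Euclidean.

For example, let $X=\Om\sm N$, where $\Om$ is a smooth bounded domain and $N\subset\Om$ is a compact polar set. Then $\bX=\partial\Om\cup N$, and for $z\in N$ the function $P_z$ is a multiple of the Green function of $\Om$ with pole $z$. We obtain existence and uniqueness of harmonic maps with prescribed singularities along $N$, for any finite measure on $N$ and any countable set of directions.

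\medskip\noindent
{\bf Uncountably many directions.} Take an increasing sequence of finite partitions that separates the points of $\bX$, and let $E_n$ be the thin sets just constructed. Choose $T_n$ increasing to infinity so fast that $E_n\cap\{v\geq T_n\}$ is met with probability at most $2^{-n}$. The union of these sets is closed and $\nu$-thin. Hence $\eta$ is coherent if $c_\eta(T_{n+1})$ oscillates by at most $1$ on each piece of the $n$-th partition, for all $n$. When $\dim Y\geq2$, such a map $\eta$ can be injective.

\medskip\noindent
{\bf Data that do not occur.} Let $\nu$ be the length measure on the equator of the ball of $\R^3$, and let $\eta$ be a diffeomorphism from this equator to $\partial\mathbb H^2$. By the next proposition, no map of $H^1(B,\mathbb H^2)$ has these data.

\begin{Prop}\label{dimzero}
Let $X=B\subset\R^k$ and $Y=\mathbb H^m$, and let $(\ph,\nu,\eta)$ be coherent. If $\nu$ is carried by a set of Hausdorff dimension less than $k-1$, then $\eta_*\nu$ is carried by a set of Hausdorff dimension $0$.
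\end{Prop}

\begin{proof}
There is $a>0$ such that, for $\nu$-almost every $\xi$, one has $\nu(B(\xi,r))\geq r^{k-1-2a}$ for arbitrarily small $r$. The closed set $\Gamma:=\{v(x)\geq(1-\|x\|)^{-a}\}$ then contains a sequence of hyperbolic unit balls that tend radially to $\xi$. So it is not thin at $\xi$.

Take $E$ and $A$ as in Definition \ref{coherent}, with $\eps=1$. Under $\Q^v_o$, let $x$ be the first point of the path in $\Gamma\cap\{v\geq n^2\}$, and set $t:=v(x)^{1/2}$. By Fact \ref{doob}.$c$, the path returns to $\{v\leq t\}$ with probability at most $1/n$. The probability that it stays in $\{v>t\}\sm E$ after $x$ therefore tends to $1$ as $n\to\infty$. Hence, almost surely, for infinitely many $n$ this event occurs and has conditional probability at least $\frac12$ given $x$.

For such an $n$, the endpoint $\xi$ is attached to the component $U$ of $\{v>t\}\sm E$ that contains $x$. By \eqref{mixture}, the set $A_U$ of points of $A$ attached to $U$ satisfies $\int_{A_U}P_{\xi'}(x)\dd\nu(\xi')\geq v(x)/2$. Since $P_{\xi'}(x)\leq2v(x)^{(k-1)/a}$ on $\Gamma$, we get $\nu(A_U)\geq t^{-C}$. By coherence, $\eta(A_U)$ lies in the ball of center $\eta(\xi)$ and radius $Ce^{-t/2}$. The lower local dimension of $\eta_*\nu$ thus vanishes almost everywhere, which gives the result.
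\end{proof}

\section{Harmonic extensions of a quasi-symmetric map}\label{chqs}

\begin{quotation}
We turn to Theorem \ref{second}. The direction of blow-up at $\xi$ now has to be $f(\xi)$. It varies so fast with $\xi$ that only atoms can occur.
\end{quotation}

In this chapter $X$, $Y$, $h_0$ and $f$ are as in Theorem \ref{second}. For a harmonic map $h$ we set $D:=d(h,h_0)$, a subharmonic function. By the uniqueness theorem of \cite{BH1},
\begin{equation}\label{unique}
\mbox{if $D$ is bounded, then $h=h_0$.}
\end{equation}
By Fact \ref{maps}.$d$, the map $h_0$ is Lipschitz, and $|dh|\leq C(1+v)$ for every harmonic majorant $v$ of $D$.

\subsection{Half-spaces}

The Gromov product $(y|z)_x:=\frac12(d(x,y)+d(x,z)-d(y,z))$ extends continuously to $y,z\in X\cup\bX$, and likewise in $Y$. We set
$$\HH^t_x(y):=\{z\in X\mid(z|y)_x\geq t\},\qquad g:=\min(1,G).$$

\begin{Fact}[Anderson--Schoen \cite{AS}, Ancona \cite{An}]\label{green}
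There are $C,c>0$, and for each $b$ a constant $C_b$, such that for all $x$, $y$, $z$ in $X$:
\begin{align*}
&C^{-1}e^{-Cd(x,y)}\leq g(x,y)\leq Ce^{-cd(x,y)},\qquad g(z,y)\geq C^{-1}g(z,x)g(x,y),\\
&g(z,y)\leq C_b\,g(z,x)g(x,y)\quad\mbox{ if }(z|y)_x\leq b.
\end{align*}
Moreover $P_\xi(x)=\lim_{y\to\xi}G(x,y)/G(o,y)$.
\end{Fact}

Let $H\subset X$ be closed and let $v$ be a positive harmonic function. Outside $H$, the function $R^H_v$ is an increasing limit of Green potentials of measures carried by $H$. Hence, if $x$ and $z$ are at distance at least $1$ from $H$,
\begin{equation}\label{decay}
R^H_v(z)\leq C_b\,g(z,x)\,v(x)\qquad\mbox{when $(z|y)_x\leq b$ for all $y\in H$.}
\end{equation}
Let $x_t$ be the point at distance $t\geq2$ from $x$ on the geodesic $xy$. Applying \eqref{decay} to the points $x$ and $x_{t-1}$ gives
\begin{equation}\label{hit}
R_1^{H}(x)\leq C\,g(x,x_t)\qquad\mbox{for }H=\HH^t_x(y).
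\end{equation}

In $Y$, the convex hull of a set lies within a uniform distance of the union of the geodesics joining its points \cite{Bo}. Therefore, if an inequality $(y|p')_p\leq t$ or $(y|p')_p\geq t$ holds on a set, it holds on its convex hull up to a uniform additive constant.

The next lemma is our main use of the boundary condition.

\begin{Lem}\label{key}
There are $c,T_0>0$ with the following property. Let $h\in\mathcal E(f)$, $x\in X$ and $T_0\leq t\leq D(x)$. Then there are $\xi\in\bX$ and a continuous subharmonic function $s\geq0$ with $s(x)\geq D(x)-2t$ such that, on the set $\{z\in X\mid(z|\xi)_x\leq ct\}$, the function $s$ has compact support and $s\leq D$.
\end{Lem}

\begin{proof}
Let $p:=h_0(x)$ and $p':=h(x)$. Let $\mathcal C$ be the closed convex hull of $\{y\mid(y|p')_p\leq t\}$, and set $s:=d(h,\mathcal C)$. This function is subharmonic, and $s(x)\geq D(x)-t-C\geq D(x)-2t$.

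Let $V:=\{z\in X\mid(h_0(z)|p')_p\geq t/2\}$. For $z,z'\in V$ one has $(h_0(z)|h_0(z'))_p\geq t/2-C$. As $h_0$ is quasi-isometric, the Morse lemma gives $(z|z')_x\geq2ct$, for a suitable $c$ and for $T_0$ large. Let $\xi$ be the endpoint of the ray from $x$ through a point of $V$, or any point if $V$ is empty. Then $(z|\xi)_x>ct$ on $V$.

Outside $V$ one has $h_0(z)\in\mathcal C$, so $s\leq D$. If points $z_n\notin V$ converge to $\xi'\in\bX$, then $(f(\xi')|p')_p\leq t/2$. Since $h(z_n)$ also converges to $f(\xi')$, we get $s(z_n)=0$ for large $n$.
\end{proof}

\subsection{Uniqueness below the critical growth}

\begin{proof}[Proof of Theorem \ref{second}.$a$]
We may assume $\alpha>0$. Suppose that $h\neq h_0$, so that $D$ is unbounded, and fix $\alpha<\alpha'<1$. Choose $x_0$ with $D(x_0)$ large. The function $D\,g(x_0,\cdot)^{\alpha'}$ tends to $0$ at infinity, so it reaches its maximum at a point $x$. Then $D(x)\geq D(x_0)$ and, by Fact \ref{green},
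$$D(z)\leq C\,D(x)\,g(x,z)^{-\alpha'}\qquad\mbox{for all }z.$$
Here and below the constants do not depend on $x_0$. Apply Lemma \ref{key} with $t=D(x)/4$, and let $x'$ be the point at distance $r:=ct$ from $x$ on the ray $x\xi$. Let $-a^2$ be an upper bound for the curvature of $X$. By Fact \ref{green} again, there is a constant $N$ such that
\begin{equation}\label{growth}
D(z)\leq C\Lambda\,e^{Na\,d(x',z)},\qquad\mbox{where }\Lambda:=D(x)\,g(x,x')^{-\alpha'}.
\end{equation}

Set $\Phi(z):=\min(1,(r-(z|\xi)_x)_+)$. We claim that $s\,\Phi^N\leq C\Lambda$. The argument goes back to Carleson \cite{Ca}. The gradient of $(z|\xi)_x$ is bounded by the angle at $z$ between $x$ and $\xi$. When $r-1\leq(z|\xi)_x\leq r$, this angle is at most $Ce^{-ad(z,x')}$. Integrating along geodesics, we find $C_1\geq1$ with
$$|\Phi(z)-\Phi(z')|\leq C_1e^{-a(z|z')_{x'}}.$$
The function $s\,\Phi^N$ has compact support. Let $z$ be a point where it reaches its maximum, which is positive. By \eqref{hit}, there is a constant $L$ such that $H:=\HH^L_z(x')$ satisfies $R^H_1(z)\leq2^{-N-1}$.

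Suppose that $\Phi(z)\geq2C_1e^{-a(d(z,x')-L)}$. For $z'\notin H$ one has $(z|z')_{x'}\geq d(z,x')-L$, and so $\Phi(z')\geq\Phi(z)/2$. On the closure of $X\sm H$, the function $s$ then has compact support and is at most $2^Ns(z)$. The maximum principle gives $s(z)\leq2^Ns(z)R^H_1(z)\leq s(z)/2$, which is absurd. Hence $\Phi(z)\leq Ce^{-ad(z,x')}$. The claim now follows from \eqref{growth}, because $s(z)\leq D(z)$.

In particular $s\leq C\Lambda$ outside $\HH_x^{r-1}(\xi)$. By the maximum principle and \eqref{hit},
$$D(x)/2\leq s(x)\leq C\Lambda\,g(x,x')=C\,D(x)\,g(x,x')^{1-\alpha'}.$$
This is false when $D(x_0)$ is large, since $d(x,x')=cD(x)/4$.
\end{proof}

\subsection{The trace is atomic}

We write $\xi_t$ for the point at time $t$ on the ray from $o$ to $\xi$.

\begin{Prop}\label{atomic}
Let $h\in\mathcal E(f)$. If $D$ has a harmonic majorant, then its trace $m$ is atomic.
\end{Prop}

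\begin{proof}
{\bf First step.} {\it The measure $m$ is singular.}

Let $m_1$ be the trace of the subharmonic function $(D-1)_+$. Let $h_n$ be the harmonic map on $\Om_n$ whose value at $x\in\partial\Om_n$ is the point of the segment $[h_0(x),h(x)]$ at distance $\min(1,D(x))$ from $h_0(x)$. Then $d(h_n,h_0)\leq1$ and $d(h_n,h)\leq Pm_1$. By \eqref{unique}, a subsequence converges to $h_0$. Thus $D\leq Pm_1$, and $m\leq m_1$. By Fact \ref{FND}.$b$, the density $\psi:={\rm d}m/{\rm d}\si$ satisfies $\psi\leq(\psi-1)_+$, so it vanishes.

We may assume $m\neq0$, and we set $v:=Pm$. By Fact \ref{FND} and Lemma \ref{lemNT}, for $m$-almost every $\xi$,
\begin{equation}\label{radial}
v(\xi_t)\to\infty\qquad\mbox{and}\qquad D(\xi_t)/v(\xi_t)\to1.
\end{equation}

{\bf Second step.} {\it Where $D$ is large and close to $v$, the function $v$ drops in all directions but one.}

Choose $b$ such that, for all $\xi\neq\xi'$, for $t=(\xi|\xi')_o$ and all $L>0$, one has $d(\xi_t,\xi'_t)\leq b$ and $(\xi_{t+L}|\xi'_{t+L})_{\xi_t}\leq b$. Let $M\geq1$ be the Harnack constant for points at distance at most $b$. We claim that there are $L$, $\eps$, $T$ such that the conditions
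\begin{equation}\label{good}
v(x)\geq T,\qquad D(x)\geq(1-\eps)v(x)
\end{equation}
imply
\begin{equation}\label{drop}
\min(v(z),v(z'))\leq v(x)/(2M)
\end{equation}
for all $z$, $z'$ with $(z|z')_x\leq b$ whose distances to $x$ lie in $[L-b,L+b]$.

Apply Lemma \ref{key} with $t=\eps v(x)$, and set $H:=\HH^{ct}_x(\xi)$. Given $L$ and $\eps$, this half-space is as far from $x$ as we wish when $T$ is large. By the maximum principle, $R^H_v(x)\geq s(x)\geq(1-3\eps)v(x)$. The Harnack inequality for $v-R^H_v$ then gives
$$v\leq R^H_v+C(L)\,\eps\,v(x)\qquad\mbox{on }\overline B(x,L+b).$$
By hyperbolicity, one of the two points, say $z$, satisfies $(z|y)_x\leq b+C$ for all $y\in H$. By \eqref{decay}, $R^H_v(z)\leq Ce^{-cL}v(x)$. We get \eqref{drop} by choosing $L$ large, then $\eps$ small, then $T$ large.

\medskip
{\bf Third step.} {\it Only countably many points satisfy \eqref{radial}.}

For such a point $\xi$, the conditions \eqref{good} hold at $\xi_t$ for all $t$ larger than some $t_\xi$. Suppose that $v(\xi_{t+L})\leq v(\xi_t)/2$ for some $t\geq t_\xi$. Applying \eqref{drop} at $\xi_{t+L}$, with $z=\xi_t$ and $z'=\xi_{t+2L}$, gives $v(\xi_{t+2L})\leq v(\xi_{t+L})/2$. By induction this contradicts \eqref{radial}. Hence
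$$v(\xi_{t+L})>v(\xi_t)/2\qquad\mbox{for all }t\geq t_\xi.$$
Let $\xi\neq\xi'$ be two such points and $t:=(\xi|\xi')_o$. If we had $t\geq\max(t_\xi,t_{\xi'})$, the points $x=\xi_t$, $z=\xi_{t+L}$ and $z'=\xi'_{t+L}$ would contradict \eqref{drop}. Since $\bX$ is compact, each set $\{\xi\mid t_\xi\leq n\}$ is therefore finite.
\end{proof}

\subsection{Prescribing the atoms}

\begin{Lem}\label{horo}
For every $\xi\in\bX$, the function $q_\xi:=G({\bf1}_{\{P_\xi>1\}})$ is a potential.
\end{Lem}

\begin{proof}
We must show that $g(o,\cdot)$ is integrable on $\{P_\xi>1\}$. If $n\leq(z|\xi)_o<n+1$, Fact \ref{green} gives
$$P_\xi(z)\leq C\,g(z,\xi_n)/g(o,\xi_n)\qquad\mbox{and}\qquad g(o,z)\leq Ce^{-cn}g(\xi_n,z).$$
By the first bound, $P_\xi(z)>1$ implies $d(z,\xi_n)\leq C(n+1)$. The Laplacian of a distance function of $X$ is bounded below by a positive constant, so $\int_{B(x,r)}G(x,\cdot)\leq Cr$ for $r\geq1$. Our integral is thus at most $C\sum(n+1)e^{-cn}$.
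\end{proof}

\begin{proof}[Proof of Theorem \ref{second}.$b$]
By Proposition \ref{atomic}, it remains to show that each finite measure $m=\sum_im_i\delta_{\xi^i}$, with $m_i>0$ and distinct points $\xi^i$, is the trace of $D$ for exactly one $h\in\mathcal E(f)$. We set $v_i:=m_iP_{\xi^i}$ and $v:=\sum v_i$.

\medskip
{\bf Uniqueness.} Let $h$ be a solution. Fix $i$ and write $\xi=\xi^i$. By Fact \ref{green}, $v_i(\xi_t)$ grows exponentially, whereas $|h_0(\xi_t)|=O(t)$. Apply Fact \ref{FND} with the measure $m_i\delta_\xi$, and then Lemma \ref{lemNT}. We find that $|h|/v_i\to1$ and $|dh|\leq Cv_i$ along the ray $(\xi_t)$.

Let $0<\la<1$. Consider a large time $t$ at which $v_i(\xi_t)=\min_{t'\geq t}v_i(\xi_{t'})$, and set $r:=\la^2v_i(\xi_t)$. By Lemma \ref{contraction}.$b$, the curve $t'\mapsto\pi_r(h(\xi_{t'}))$ has speed at most $Cv_ie^{-c\la v_i}$ for $t'\geq t$. Its length is therefore bounded. Since $h$ extends $f$, this curve ends at $c_{f(\xi)}(r)$. As $\la$ is arbitrary, we get, along these times,
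$$d\big(h(\xi_t),c_{f(\xi)}(v_i(\xi_t))\big)=o(v_i(\xi_t)).$$
The same holds for any other solution $h'$. The trace of $d(h,h')$ is at most $2m$. Its mass at $\xi$ is the limit of $d(h,h')/P_\xi$ along the ray, by Lemma \ref{lemNT}, and this limit is $0$. So the trace vanishes, and $h=h'$.

\medskip
{\bf Existence.} The open sets $\{2v_i>v\}$ are disjoint and form a locally finite family. If $2v_i(x)>v(x)$, let $F(x)$ be the point at distance $2v_i(x)-v(x)$ from $h_0(x)$ on the ray to $f(\xi^i)$. Elsewhere set $F=h_0$. This map is continuous. Let $h_n$ be the harmonic map on $\Om_n$ with boundary values $F$. Then $d(h_n,h_0)\leq v$, so a subsequence converges to a harmonic map $h$ with $D\leq v$.

We first check that no mass is lost. Let $b_i$ be a Busemann function of $Y$ at $f(\xi^i)$, and set
$$u_n:=b_i\circ h_n-b_i\circ h_0+v_i-3(v-v_i).$$
The function $b_i$ is convex and $C^2$ with bounded Hessian, and $h_0$ is Lipschitz, so $\Delta u_n\geq-C$. From $d(h_n,h_0)\leq v$ we get $u_n\leq2(2v_i-v)\leq2v_i$. At a point of $\partial\Om_n$ where $2v_i>v$, one has $u_n=-2(v-v_i)$. Hence $u_n\leq0$ on $\partial\Om_n$, and $u_n\leq2m_i$ where $P_{\xi^i}\leq1$. The maximum principle on $\Om_n\cap\{P_{\xi^i}>1\}$ gives $u_n\leq2m_i+Cq_{\xi^i}$. In the limit,
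$$D\geq b_i\circ h_0-b_i\circ h\geq v_i-3(v-v_i)-2m_i-Cq_{\xi^i}.$$
By Fact \ref{FND}.$b$ and Lemma \ref{horo}, the fine limit of $D/v_i$ at $\xi^i$ is at least $1$. The trace of $D$ is therefore exactly $m$.

It remains to check that $h$ extends $f$. Let $\xi\in\bX$ and $t>0$, and let $\mathcal C$ be the closed convex hull of $\{y\mid(y|f(\xi))_{y_0}\geq t\}$. Let $V$ be an open neighborhood of $\xi$ in $X\cup\bX$ with $h_0(V\cap X)\subset\mathcal C$. If $x\in V\cap X$ and $\xi^i\in V$, the ray from $h_0(x)$ to $f(\xi^i)$ lies in $\mathcal C$. So $d(F,\mathcal C)\leq\sum_{\xi^i\notin V}v_i$ on $V\cap X$. Moreover $d(h_n,\mathcal C)\leq v$ on $V\cap\Om_n$. The maximum principle on this set gives, in the limit,
$$d(h,\mathcal C)\leq\sum_{\xi^i\notin V}v_i+R^{X\sm V}_v\qquad\mbox{on }V\cap X.$$
By Fact \ref{green} and \eqref{decay}, the right-hand side tends to $0$ at $\xi$. The cluster values of $h$ at $\xi$ therefore lie in the closure of $\mathcal C$ in $Y\cup\bY$. These closures shrink to $f(\xi)$ as $t\to\infty$. Hence $h\in\mathcal E(f)$.
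\end{proof}

\end{document}
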